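\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\xo}{\vec{X}}
\newcommand{\yo}{\vec{Y}}
\newcommand{\zo}{\vec{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{\bf Green matrices and the limits of stability for invertible interpolated operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 46B70, Secondary 47A10, 46E30.}
\footnotetext{\emph{Key words and phrases}: real interpolation, Sparr spaces, Shneiberg's theorem, compatibility of inverses, Boyd indices.}

\begin{abstract}
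\noindent
We prove that an operator between Banach couples is invertible on a real interpolation space with a general lattice parameter of nontrivial indices if and only if it satisfies pointwise $K$-functional inequalities with a scalar matrix bounded on that lattice. For every operator commuting with dilations, this identifies the spectrum in a rearrangement invariant space as the union of the $L^p$ spectra over the Boyd interval. The criterion also holds for finite families of function lattices, where the set of invertibility is open and has convex components. For general families of three or more spaces, stability and compatibility fail completely. Every $F_\sigma$ subset of the simplex is a set of invertibility for Sparr's $K$- and $J$-methods, even for regular families of Hilbert spaces. For the $K$-method on Banach spaces every subset occurs, with pairwise incompatible inverses.
\end{abstract}

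\section{Introduction}

Boundedness of an operator passes to all interpolation spaces, but invertibility does not. The basic positive result is due to Shneiberg \cite{Sh} for the complex method and to Zafran \cite{Z} for the real method: the parameters $\theta$ at which an operator is invertible form an open set. Extensions are given in \cite{KMi,KM}. Albrecht and M\"uller \cite{AM} proved that nearby inverses agree. Asekritova, Kruglyak and Masty{\l}o \cite{AKM} obtained both properties for a large class of methods, and they call a family of functors with these properties \emph{stable}. For the real method their theorem reads as follows.

\vspace{2mm}
\noindent
\emph{Let $T\colon (X_0,X_1)\to(Y_0,Y_1)$. The set of those $\theta$ for which $T\colon\xo_{\theta,q}\to\yo_{\theta,q}$ is invertible is open, and any two inverses from the same component coincide wherever both are defined.}
\vspace{2mm}

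Such theorems are used to carry the solvability of boundary value problems from one function space to others \cite{KMM}. They deal with two spaces and one numerical parameter. This leaves two natural questions. On exactly which real interpolation spaces is a given operator invertible? And what remains true for more than two spaces?

Let $\xo_E$ consist of all $x$ for which $K(x)=\{K(e^k,x;\xo)\}_{k\in\Z}$ lies in a sequence lattice $E$. We assume that $E$ is admissible, which for couples means that it has the Fatou property and nontrivial indices. Our answer to the first question is Theorem \ref{green}:

\vspace{2mm}
\noindent
\emph{The operator $T\colon\xo_E\to\yo_E$ is invertible if and only if there is a nonnegative matrix $G$, bounded on $E$, such that $K(x)\le GK(Tx)$ for $x\in X_0\cap X_1$, and each $y\in Y_0\cap Y_1$ has a preimage $x$ with $K(x)\le GK(y)$.}
\vspace{2mm}

Thus invertibility on one space always comes from a pointwise inequality, which then gives invertibility on every space where $G$ is bounded. The closest earlier criterion that we know is that of \cite{AK13}. It treats the spaces $\xo_{\theta,q}$ and operators invertible at both endpoints. As an application we prove, for every operator that commutes with dilations and is bounded on two Lebesgue spaces, the formula
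\[
\sigma(T,\mathcal Z)=\bigcup_{\alpha_{\mathcal Z}\le 1/p\le\beta_{\mathcal Z}}\sigma(T,L^p).
\]
Here $\mathcal Z$ is any rearrangement invariant space whose Boyd indices $\alpha_{\mathcal Z},\beta_{\mathcal Z}$ lie strictly between those of the two Lebesgue spaces. Spectra of Mellin convolutions in such spaces were studied by Boyd \cite{B}. Our formula assumes nothing about a kernel, and it applies to layer potentials on Lipschitz cones.

The second question concerns Sparr's spaces \cite{Sp}, whose parameter runs over an open simplex $\Theta\subset\mathbb R^n$. For function lattices we show that the set of invertibility is open and has convex components. In general the situation is the opposite (Theorems \ref{hilbert} and \ref{any}):

\vspace{2mm}
\noindent
\emph{Let $n\ge2$. For both the $K$- and the $J$-method, every $F_\sigma$ subset of $\Theta$ is the set of invertibility of an operator between regular $(n+1)$-tuples of separable Hilbert spaces. For the $K$-method on regular Banach tuples every subset of $\Theta$ occurs, and the inverses can be pairwise incompatible.}
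\vspace{2mm}

Lemma \ref{weights} is a variant of the familiar commutator argument of real interpolation (cf.\ \cite{JRW,KM}). The degenerate tuples in Section 5 are in the spirit of the examples of Cwikel and Janson \cite{CJ}. The main step there is a construction that makes such tuples regular without losing their interpolation spaces.

Two matters are not settled here. We obtain no new range of $p$ for any particular boundary value problem. We also do not know whether some method other than Sparr's is stable on all triples.

\section{Notation and preliminary results}

All spaces are complex, and our general references are \cite{BS,BL}. A \emph{tuple} $\xo=(X_0,\dots,X_n)$ consists of Banach spaces continuously embedded in a Hausdorff topological vector space. Its intersection and sum are $\Delta(\xo)$ and $\Sigma(\xo)$. It is \emph{regular} if $\Delta(\xo)$ is dense in each $X_j$. An operator $T\colon\xo\to\yo$ is a linear map of the sums that is bounded from each $X_j$ to $Y_j$.

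For $k=(k_1,\dots,k_n)\in\Z^n$ put $k_0=0$ and $|k|=\max_j|k_j|$. Define
\[
K_k(x)=\inf\Big\{\sum_{j=0}^ne^{k_j}\|x_j\|_{X_j};\ x=\sum_{j=0}^nx_j\Big\},\qquad
J_k(x)=\max_{0\le j\le n}e^{k_j}\|x\|_{X_j},
\]
and let $K(x)=\{K_k(x)\}_{k\in\Z^n}$. Let $\Theta$ be the set of all $\theta\in\mathbb R^n$ such that $\theta_1,\dots,\theta_n$ and $\theta_0=1-\sum_{j\ge1}\theta_j$ are positive. With $b(k)=\min_{0\le j\le n}e^{k_j}$ and $c_\theta=\min_{0\le j\le n}\theta_j$, we have
\begin{equation}\label{basic}
K_k(x)\le b(k-l)J_l(x),\qquad b(k)\le e^{\ip\theta k-c_\theta|k|}.
\end{equation}
The matrix $S=(b(k-l))_{k,l}$ is the discrete Calder\'on operator. For a nonnegative matrix $G$ we write $G^{[\varepsilon]}=(e^{\varepsilon|k-l|}G_{kl})$. Note that $(GG')^{[\varepsilon]}\le G^{[\varepsilon]}G'^{[\varepsilon]}$.

Let $E$ be a Banach lattice of sequences on $\Z^n$ containing the unit vectors $e_k$. We call $E$ \emph{admissible} if it has the Fatou property and $S^{[\delta]}$ is bounded on $E$ for some $\delta>0$. The space $\xo_E$ is defined by the norm $\|K(x)\|_E$. By \eqref{basic}, the lattice $\ell^q_\theta$ with norm $\|\{e^{-\ip\theta k}a_k\}\|_{\ell^q}$ is admissible for $\theta\in\Theta$ and $1\le q\le\infty$. It gives Sparr's $K$-space $\xo_{\theta,q}$.

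For a sequence $u=\{u_l\}$ in $\Delta(\xo)$ put $J(u)=\{J_l(u_l)\}$. If $J(u)$ lies in an admissible lattice, then $\sum u_l$ converges absolutely in $\Sigma(\xo)$, and
\begin{equation}\label{sum}
K\Big(\sum_lu_l\Big)\le\sum_lK(u_l)\le SJ(u).
\end{equation}
Sparr's $J$-space $\xo_{\theta,q;J}$ consists of the sums with $J(u)\in\ell^q_\theta$ and carries the quotient norm.

We call $\xo$ \emph{decomposable} if there is $C$ such that every $x$ with $SK(x)$ finite can be written as $x=\sum u_l$, where
\begin{equation}\label{dec}
J(u)\le C\,SK(x).
\end{equation}
For such tuples the $K$- and $J$-spaces coincide. Every Banach couple is decomposable, by the fundamental lemma \cite[Lemma 3.3.2]{BL}. Asekritova and Kruglyak \cite{AK97} proved that every tuple of Banach function lattices on a common measure space is decomposable.

\begin{lemma}\label{closure}
If $K_k(x)\le C(1+|k|)e^{\ip\theta k}$ for some $\theta\in\Theta$ and all $k$, then $x$ belongs to the closure of each $X_j$ in $\Sigma(\xo)$.
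\end{lemma}

\begin{proof}
Choose $k$ with $k_i=k_j+N$ for all $i\ne j$. The distance from $x$ to $X_j$ is at most $e^{-k_j-N}K_k(x)\le C(1+N)e^{-\theta_jN}$. Let $N\to\infty$.
\end{proof}

\section{Invertibility on general real interpolation spaces}

When $T\colon\xo_E\to\yo_E$ is invertible, we define its \emph{Green matrix} $g$ by
\[
g_{kl}=\sup\{K_k(T^{-1}y);\ y\in\Delta(\yo),\ J_l(y)\le1\}.
\]
The main result of this section applies, in particular, to arbitrary couples.

\begin{theorem}\label{green}
Let $T\colon\xo\to\yo$ be an operator between decomposable tuples, and let $E$ be admissible. Then $T\colon\xo_E\to\yo_E$ is invertible if and only if some nonnegative matrix $G$, bounded on $E$, has the following properties{\rm:}
\begin{itemize}
\item[{\rm(a)}] $K(x)\le GK(Tx)$ for all $x\in\Delta(\xo)${\rm;}
\item[{\rm(b)}] for each $y\in\Delta(\yo)$ there is $x\in\Sigma(\xo)$ with $Tx=y$ and $K(x)\le GK(y)$.
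\end{itemize}
One can take $G=CgS$, where $C$ is the constant in \eqref{dec} for $\yo$. For this choice $G^{[\varepsilon]}$ is bounded on $E$ for some $\varepsilon>0$.

If a matrix satisfying {\rm(a)} and {\rm(b)} is bounded on two admissible lattices $E$ and $E'$, then the two inverses agree on $\yo_E\cap\yo_{E'}$.
\end{theorem}

We need two lemmas. In both, $T\colon\xo_E\to\yo_E$ is invertible and $S^{[\delta]}$ is bounded on $E$.

\begin{lemma}\label{weights}
There are $\varepsilon_0\in(0,\delta]$ and $C$ such that
\[
\|wK(x)\|_E\le C\|wK(Tx)\|_E,\qquad x\in\xo_E,
\]
for every bounded positive sequence $w$ satisfying $w_k\le e^{\varepsilon_0|k-l|}w_l$ for all $k,l$.
\end{lemma}

\begin{proof}
Write $x=\sum u_l$ as in \eqref{dec}. Then $wJ(u)\le CS^{[\delta]}(wK(x))$. Put $x'=\sum w_lu_l$. Since
\[
|w_l-w_k|\le(e^{\varepsilon_0|k-l|}-1)w_l\le\frac{\varepsilon_0}{\delta}\,e^{\delta|k-l|}w_l,
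\]
it follows from \eqref{basic} that
\[
K_k(x'-w_kx)\le r_k,\qquad\text{where}\quad r=\frac{\varepsilon_0}{\delta}\,S^{[\delta]}(wJ(u)).
\]
Here $\|r\|_E\le C_1\varepsilon_0\|wK(x)\|_E$, and $C_1$ does not depend on $x$, $w$ or $\varepsilon_0$. We obtain $wK(x)\le K(x')+r$ and $K(Tx')\le wK(Tx)+\|T\|r$. As $x'\in\xo_E$, this gives
\[
\|wK(x)\|_E\le\|T^{-1}\|\,\|wK(Tx)\|_E+C_1\varepsilon_0\big(1+\|T\|\,\|T^{-1}\|\big)\|wK(x)\|_E.
\]
The left side is finite, so the last term can be absorbed when $\varepsilon_0$ is small.
\end{proof}

\begin{lemma}\label{diag}
The matrix $g^{[\varepsilon_0/2]}$ is bounded on $E$.
\end{lemma}

\begin{proof}
We estimate one diagonal at a time. Fix $d\in\Z^n$, a coset $\Lambda$ of $(2|d|+1)\Z^n$, and a nonnegative sequence $a$ with finite support in $\Lambda$. Choose $y_l\in\Delta(\yo)$ with
\[
J_l(y_l)\le a_l,\qquad K_{l+d}(T^{-1}y_l)\ge\tfrac12g_{l+d,l}\,a_l.
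\]
Lemma \ref{weights} applies to $w_k=\exp(\varepsilon_0\operatorname{dist}(k,\Lambda))$. This weight equals $1$ on $\Lambda$ and $e^{\varepsilon_0|d|}$ on $\Lambda+d$. Hence, for every choice of signs,
\[
\Big\|wK\Big(\sum_l\pm T^{-1}y_l\Big)\Big\|_E\le C\|wSa\|_E\le C\|S^{[\delta]}a\|_E\le C'\|a\|_E.
\]
Each $K_k$ is a norm, so the average of $K_k(\sum_l\pm T^{-1}y_l)$ over the signs is at least $\max_lK_k(T^{-1}y_l)$. Averaging therefore yields
\[
\Big\|\sum_lg_{l+d,l}\,a_l\,e_{l+d}\Big\|_E\le2C'e^{-\varepsilon_0|d|}\|a\|_E.
\]
Now sum over the $(2|d|+1)^n$ cosets, multiply by $e^{\varepsilon_0|d|/2}$, and sum over $d$. This proves the bound for finitely supported sequences. The Fatou property extends it to $E$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{green}}]
Suppose that $T$ is invertible. Let $y\in\Delta(\yo)$ and write $y=\sum u_l$ as in \eqref{dec}. Since $K(y)\le J_0(y)Se_0$, the sequence $\{e^{\delta|l|}J_l(u_l)\}$ is dominated by a multiple of $S^{[\delta]}S^{[\delta]}e_0\in E$. By \eqref{sum}, the series $\sum u_l$ thus converges in $\yo_E$. Consequently
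\[
K(T^{-1}y)\le\sum_lK(T^{-1}u_l)\le gJ(u)\le CgSK(y).
\]
This proves (a) and (b) for $G=CgS$. By Lemma \ref{diag}, $G^{[\varepsilon_0/2]}$ is bounded on $E$.

Conversely, let $G$ satisfy (a) and (b) and be bounded on $E$ and $E'$, where possibly $E'=E$. Each $x\in\xo_E+\xo_{E'}$ is a sum $\sum u_l$ with $J(u)\in E+E'$. Apply (a) to the partial sums $x_N$. We have $K(Tx_N)\le\|T\|SJ(u)$, and $GSJ(u)$ is finite. Dominated convergence gives $K(x)\le GK(Tx)$. Hence $T$ is injective on $\xo_E+\xo_{E'}$.

Finally, let $y=\sum v_l\in\yo_E$ with $J(v)\in E$, and take preimages $x_l$ of $v_l$ as in (b). Then $\sum K(x_l)\le GSJ(v)\in E$. So $x=\sum x_l$ belongs to $\xo_E$, and $Tx=y$. The same argument works for $E'$. The inverses agree because $T$ is injective on the sum.
\end{proof}

\begin{corollary}\label{fund}
In the setting of Theorem {\rm\ref{green}}, put $\varphi_k=\|e_k\|_E$, and let $\ell^q(\varphi)$ have the norm $\|\varphi a\|_{\ell^q}$. If $T\colon\xo_E\to\yo_E$ is invertible, then so is $T\colon\xo_{\ell^q(\varphi)}\to\yo_{\ell^q(\varphi)}$ for every $q\in[1,\infty]$, with a compatible inverse.
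\end{corollary}

\begin{proof}
Testing $G^{[\varepsilon]}$ on unit vectors gives
\begin{equation}\label{entry}
G_{kl}\le Ce^{-\varepsilon|k-l|}\varphi_l/\varphi_k.
\end{equation}
By Young's inequality, $G$ is bounded on $\ell^q(\varphi)$. In the same way $S^{[\delta/2]}$ is bounded on $\ell^q(\varphi)$, so this lattice is admissible.
\end{proof}

\begin{corollary}\label{convex}
Let $T\colon\xo\to\yo$ act between decomposable tuples. The set $D$ of all $\theta$ for which $T\colon\xo_{\theta,q}\to\yo_{\theta,q}$ is invertible is open and does not depend on $q$. Its components are convex. On each component the Green matrix is constant and the inverses are compatible.
\end{corollary}

\begin{proof}
For $\theta\in D$, estimate \eqref{entry} becomes
\begin{equation}\label{power}
G_{kl}\le C_\theta\,e^{\ip\theta{k-l}-\varepsilon_\theta|k-l|}.
\end{equation}
So $G$ is bounded on $\ell^r_{\theta'}$ for all $r$ and all $\theta'$ near $\theta$. Hence $D$ is open and independent of $q$. Moreover, nearby inverses agree on $\Delta(\yo)$, so $g$ and $G=CgS$ are constant on each component. Taking geometric means extends \eqref{power} to the convex hull of the component. Theorem \ref{green} now gives the remaining assertions.
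\end{proof}

\section{Spectra in rearrangement invariant spaces}

In this section $n=1$. Let $(\tau a)_k=a_{k-1}$. The \emph{indices} $\alpha\le\beta$ of an admissible lattice $E$ are defined by
\[
e^{-\alpha}=\lim_{d\to\infty}\|\tau^d\|_{E\to E}^{1/d},\qquad e^{\beta}=\lim_{d\to\infty}\|\tau^{-d}\|_{E\to E}^{1/d}.
\]
They lie in $(0,1)$, because $e^{\delta|d|}b(d)\tau^d\le S^{[\delta]}$. A \emph{dilation} of a couple $\xo$ is a linear bijection $U$ of $\Sigma(\xo)$ that maps each $X_j$ onto itself, with $\|Ux\|_{X_j}=e^{-j}\|x\|_{X_j}$.

\begin{theorem}\label{homog}
Let $T\colon\xo\to\xo$ commute with a dilation, and let $E$ be admissible with indices $\alpha,\beta$. Then, for every $q\in[1,\infty]$,
\[
\sigma(T,\xo_E)=\bigcup_{\alpha\le\theta\le\beta}\sigma(T,\xo_{\theta,q}).
\]
\end{theorem}

\begin{proof}
Replacing $T$ by $T-\lambda I$, we need only compare invertibility. We have $K_k(Ux)=K_{k-1}(x)$ and $J_k(Ux)=J_{k-1}(x)$. In particular $U$ is an automorphism of each space in question, and it commutes with $T^{-1}$ there. Thus every Green matrix of $T$ depends only on $k-l$, and $G=CgS$ has the form $\sum_d\gamma_d\tau^d$.

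Suppose that $T$ is invertible on $\xo_E$. Since $G^{[\varepsilon]}$ is bounded, $\gamma_d\|\tau^d\|\le Ce^{-\varepsilon|d|}$. For $\theta\in[\alpha,\beta]$ and all $d\in\Z$ we have $\|\tau^d\|\ge e^{-\theta d}$. So \eqref{power} holds, and $T$ is invertible on $\xo_{\theta,q}$.

Suppose now that $T$ is invertible on $\xo_{\theta,q}$ for all $\theta\in[\alpha,\beta]$. By Corollary \ref{convex}, one matrix $G$ satisfies \eqref{power} at both $\alpha$ and $\beta$. Use the first bound for $d\ge0$ and the second for $d<0$. This gives $\sum_d\gamma_d\|\tau^d\|<\infty$. Hence $G$ is bounded on $E$, and Theorem \ref{green} applies.
\end{proof}

Let $\mathcal Z$ be a rearrangement invariant space, in the sense of \cite{BS}, on a nonatomic $\sigma$-finite space of infinite measure. Denote its fundamental function by $\varphi_{\mathcal Z}$. Its Boyd indices $\alpha_{\mathcal Z}\le\beta_{\mathcal Z}$ are normalized to equal $1/p$ for $L^p$.

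\begin{corollary}\label{ri}
Let $T\colon(L^{p_0},L^{p_1})\to(L^{p_0},L^{p_1})$, where $1\le p_0<p_1\le\infty$ and $1/p_1<\alpha_{\mathcal Z}\le\beta_{\mathcal Z}<1/p_0$.
\begin{itemize}
\item[{\rm(i)}] The spectra of $T$ in the Lorentz and Marcinkiewicz spaces with fundamental function $\varphi_{\mathcal Z}$ coincide and are contained in $\sigma(T,\mathcal Z)$.
\item[{\rm(ii)}] Suppose that the measure space is a cone in $\mathbb R^m$ with a measure homogeneous of positive degree, and that $T$ commutes with dilations. Then
\[
\sigma(T,\mathcal Z)=\bigcup_{\alpha_{\mathcal Z}\le1/p\le\beta_{\mathcal Z}}\sigma(T,L^p).
\]
\end{itemize}
\end{corollary}

\begin{proof}
Let $\xo=(L^{p_0},L^{p_1})$, $1/\nu=1/p_0-1/p_1$ and $s_k=e^{\nu k}$. We have $s_k^{1/p_0}f^*(s_k)\le2K_k(f)$. If $f^*(\infty)=0$, then cutting $f$ according to the intervals $(s_{k-1},s_k]$ of its rearrangement gives $f=\sum u_k$ with $J_k(u_k)\le s_k^{1/p_0}f^*(s_{k-1})$. Therefore, for every admissible $E$,
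\begin{equation}\label{rearr}
\|f\|_{\xo_E}\approx\big\|\{s_k^{1/p_0}f^*(s_k)\}\big\|_E.
\end{equation}
Using the representation of $\mathcal Z$ on $(0,\infty)$, define
\[
\|a\|_E=\Big\|\sum_ka_ks_k^{-1/p_0}\mathbf 1_{(s_{k-1},s_k]}\Big\|_{\mathcal Z}.
\]
The norm of $\tau^d$ on $E$ is comparable to $s_d^{-1/p_0}$ times the norm of $f\mapsto f(\cdot/s_d)$ on $\mathcal Z$. Hence $E$ is admissible, and $\theta\mapsto1/p_0-\theta/\nu$ maps $[\alpha,\beta]$ onto $[\alpha_{\mathcal Z},\beta_{\mathcal Z}]$.

By \eqref{rearr}, $\xo_E=\mathcal Z$, and the norm of $\xo_{\ell^q(\varphi)}$ is equivalent to $\|\{\varphi_{\mathcal Z}(s_k)f^*(s_k)\}\|_{\ell^q}$. For $q=1$ and $q=\infty$ these are the Lorentz and Marcinkiewicz spaces. So (i) follows from Corollary \ref{fund}, applied to $E$, $\ell^1(\varphi)$ and $\ell^\infty(\varphi)$.

In (ii), a scalar multiple of a suitable dilation of the cone is a dilation of $\xo$. It remains to use Theorem \ref{homog}, the independence of $q$, and the identity $\xo_{\theta,p}=L^p$ for $1/p=1/p_0-\theta/\nu$.
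\end{proof}

\section{The failure of stability for three or more spaces}

From now on $n\ge2$. For a regular tuple $\yo$, the dual tuple $\yo^*$ consists of the spaces $Y_j^*\subset\Delta(\yo)^*$. We prove the following two theorems.

\begin{theorem}\label{hilbert}
Let $D$ be an $F_\sigma$ subset of $\Theta$. There are regular tuples $\yo,\yo'$ of separable Hilbert spaces and an operator $T\colon\yo\to\yo'$ such that, for all $\theta\in\Theta$ and $q\in[1,\infty]$, the following are equivalent{\rm:}
\begin{itemize}
\item[{\rm(i)}] $\theta\in D${\rm;}
\item[{\rm(ii)}] $T\colon\yo_{\theta,q}\to\yo'_{\theta,q}$ is invertible{\rm;}
\item[{\rm(iii)}] $T^*\colon(\yo'^*)_{\theta,q;J}\to(\yo^*)_{\theta,q;J}$ is invertible.
\end{itemize}
\end{theorem}

\begin{theorem}\label{any}
Let $D$ be any subset of $\Theta$. There is an operator $T\colon\yo\to\vec W$ between regular Banach tuples such that, for every $q\in[1,\infty]$, its restriction $T_\theta\colon\yo_{\theta,q}\to\vec W_{\theta,q}$ is invertible exactly when $\theta\in D$. Moreover, for some $w\in\Delta(\vec W)$ the vectors $T_\theta^{-1}w$, $\theta\in D$, are linearly independent.
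\end{theorem}

In both proofs we begin with tuples whose intersection has dimension at most one. We first explain how to make them regular.

A \emph{relation} in a tuple $\zo$ is an element of
\[
\N(\zo)=\Big\{(z_j)\in Z_0\oplus_2\dots\oplus_2Z_n;\ \sum_jz_j=0\Big\}.
\]
Fix a Banach space $H$ and a bounded operator $\rho=(\rho_j)\colon H\to\N(\zo)$ with dense range. Let $V=\{h\in H^{n+1};\ \sum h_j=0\}$, with the $\ell^2$-norm $|h|$.

Let $\epsilon_j$ be the orthogonal projection of the $j$-th unit vector of $\C^{n+1}$ onto the hyperplane $\sum a_j=0$. Let $P_j$ be the orthogonal projection onto $\C\epsilon_j$, acting on $V$ as a scalar matrix, and put $Q_j=I-P_j$. Then $\sum\epsilon_j=0$, and $h=\sum\epsilon_j\otimes h_j$ for $h\in V$. Since $n\ge2$, the vectors $\epsilon_j$ are pairwise independent. Hence $\sum Q_j$ is invertible on the hyperplane, and
\begin{equation}\label{transv}
|h|\le C\max_j|Q_jh|,\qquad h\in V.
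\end{equation}
Define $R\colon V\to\Sigma(\zo)$ by $Rh=\sum\rho_jh_j$. Because $\sum\rho_j=0$, we have $R(\epsilon_j\otimes h)=\rho_jh$ for $h\in H$. Thus $RP_j$ maps $V$ into $Z_j$ with norm at most $C\|\rho\|$.

Put $A_m=\exp(2^m)$. Let $X_j$ be the space of sequences $d=\{d_m\}_{m\ge1}$ in $V$ with
\[
\|d\|_{X_j}^2=\sum_m\big(|d_m|^2+A_m^2|Q_jd_m|^2\big)<\infty.
\]
The tuple $\xo$ is regular. Let $Y_j\subset\Sigma(\xo)\oplus\Sigma(\zo)$ consist of the vectors
\[
[d,z]_j=\Big(d,\ z+\sum_mRQ_jd_m\Big),\qquad d\in X_j,\quad z\in Z_j,
\]
with norm $(\|d\|_{X_j}^2+\|z\|_{Z_j}^2)^{1/2}$. We call $\yo$ the \emph{regularization} of $(\zo,\rho)$. For finitely supported $d$, the vector
\[
\iota d=\Big(d,\ \sum_mRd_m\Big)=\Big[d,\ \sum_mRP_jd_m\Big]_j
\]
belongs to $\Delta(\yo)$.

\begin{lemma}\label{reg}
The regularization has the following properties.
\begin{itemize}
\item[{\rm(a)}] The relations with entries in $\Delta(\yo)$ are dense in $\N(\yo)$. If the projection of $\N(\zo)$ to each $Z_j$ has dense range, then $\yo$ is regular.
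\item[{\rm(b)}] The formula $\iota d=(d,\sum Rd_m)$ defines a bounded operator $\xo_{\theta,q}\to\yo_{\theta,q}$ for all $\theta$ and $q$.
\item[{\rm(c)}] For $z\in\Sigma(\zo)$, with $C$ depending only on $n$,
\[
K_k((0,z);\yo)\le K_k(z;\zo)\le C\big(1+\|\rho\|(1+|k|)\big)K_k((0,z);\yo).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a). Let $\N_0$ be the closure of the relations with entries in $\Delta(\yo)$. Given $h\in H$, let $d^j$ have its first $N$ entries equal to $N^{-1}\epsilon_j\otimes h$ and the others zero. Then $(\iota d^j)_j$ is a relation. Also $\iota d^j=[d^j,\rho_jh]_j$ and $\|d^j\|_{X_j}\le N^{-1/2}\|h\|$. Let $N\to\infty$. Since $\rho$ has dense range, $\N_0$ contains $([0,z_j]_j)_j$ for every $(z_j)\in\N(\zo)$.

Now take any relation $([d^j,z_j]_j)_j$. Apply $\iota$ to the truncations of the $d^j$ to $m\le N$, and subtract the resulting relation. What remains is a relation $([t^j,z_j']_j)_j$, where $t^j$ is the tail of $d^j$. It satisfies
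\[
\sum_jz_j'=-Rh,\qquad h=\sum_j\sum_{m>N}Q_jd^j_m\in V.
\]
Hence $(z_j'+\rho_jh_j)_j\in\N(\zo)$. Modulo $\N_0$, the given relation therefore equals $([t^j,-\rho_jh_j]_j)_j$, which tends to zero as $N\to\infty$.

Under the additional hypothesis, the closure of $\Delta(\yo)$ in $Y_j$ contains every $[0,z]_j$. It also contains $\iota d$ for all finitely supported $d$, so it is all of $Y_j$.

(b). Let $d\in\xo_{\theta,q}$ and $c=c_\theta$. Regard $d_m$ as a sequence with one nonzero entry, and put
\[
\kappa(k)=e^{-\ip\theta k}K_k(d),\qquad\kappa_m(k)=e^{-\ip\theta k}K_k(d_m),\qquad B=\sup_k\kappa(k).
\]
Then $\kappa_m\le\kappa$. Splitting $d_m$ along the vectors $\epsilon_j$, or using \eqref{basic}, we get
\[
\kappa_m(k)\le C|d_m|\min\{e^{2|k|},\,A_me^{-c|k|}\}.
\]
On the other hand, applying $Q_j$ to any decomposition of $d_m$ gives
\[
K_k(d_m)\ge C^{-1}|Q_jd_m|\min\Big\{e^{k_j}A_m,\ \min_{i\ne j}e^{k_i}\Big\}.
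\]
Choose $k$ with $k_i=k_j+2^m$ for all $i\ne j$. Then $A_m^{\theta_j}|Q_jd_m|\le CB$, and \eqref{transv} yields $|d_m|\le CA_m^{-c}B$.

It follows that $\kappa_m(k)\le CBA_m^{-c/2}e^{-c|k|/2}$ unless $c2^m/6\le|k|\le2^{m+1}/c$. For each $k$, the number of these exceptional $m$ is bounded in terms of $c$. Therefore
\[
\sum_m\kappa_m(k)\le C_\theta\big(\kappa(k)+Be^{-c|k|/2}\big).
\]
On sequences with one nonzero entry, $\iota$ is uniformly bounded from each $X_j$ to $Y_j$. So $K_k(\iota d_m)\le C(1+\|\rho\|)K_k(d_m)$. Summing over $m$ proves (b).

(c). The first inequality is clear. Let $(0,z)=\sum_j[d^j,z_j]_j$. Then $\sum_jd^j=0$, so $\sum_jQ_jd_m^j=-\sum_jP_jd_m^j$ for each $m$. With $M=\{m;\ 2^m\le2|k|\}$ we obtain
\[
z=\sum_j\Big(z_j-\sum_{m\in M}RP_jd_m^j\Big)+\sum_j\sum_{m\notin M}RQ_jd_m^j.
\]
The $j$-th bracket has $Z_j$-norm at most $\|z_j\|_{Z_j}+C\|\rho\|\,|k|\,\|d^j\|_{X_j}$. Further,
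\[
K_k(RQ_jd_m^j;\zo)\le C\|\rho\|\,e^{k_j+2|k|}A_m^{-1}\|d^j\|_{X_j},
\]
and $\sum_{m\notin M}e^{2|k|}A_m^{-1}\le1$. This proves (c).
\end{proof}

By (b), each element of $\yo_{\theta,q}$ has a unique representation
\begin{equation}\label{split}
\iota d+(0,z),\qquad d\in\xo_{\theta,q},\quad(0,z)\in\yo_{\theta,q}.
\end{equation}
Duality between Sparr's methods can fail for general regular tuples (see \cite{CJ}). Part (a) supplies what is needed for it.

\begin{lemma}\label{dual}
Let $\yo$ be regular, and suppose that the relations with entries in $\Delta(\yo)$ are dense in $\N(\yo)$. If $1/q+1/q'=1$, then $(\yo^*)_{\theta,q';J}$ is the dual of $\Delta(\yo)$ equipped with the norm of $\yo_{\theta,q}$.
\end{lemma}

\begin{proof}
A functional $f\in\Delta(\yo^*)$ has continuous extensions $f_j$ to the spaces $Y_j$. The sum $\sum f_j(y_j)$ vanishes on relations with entries in $\Delta(\yo)$, and hence on all relations. Thus $\Delta(\yo^*)=\Sigma(\yo)^*$, and $J_{-k}$ is the norm dual to $K_k$.

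Embed $\Delta(\yo)$ diagonally into the $\ell^q$-sum of the spaces $(\Sigma(\yo),e^{-\ip\theta k}K_k)$, $k\in\Z^n$. For $q=\infty$ the image lies in the $c_0$-sum, by \eqref{basic}. By the Hahn--Banach theorem, the bounded functionals are exactly the sums $\sum f^k$ with $\{e^{\ip\theta k}J_{-k}(f^k)\}\in\ell^{q'}$.
\end{proof}

The next lemma produces one-dimensional $K$-spaces with prescribed norms.

\begin{lemma}\label{block}
Let $P\subset\Z^n$ be finite and nonempty, and let $a_p\ge a_p'>0$ for $p\in P$. There are a tuple $\zo$ of finite-dimensional Hilbert spaces and a vector $x$ such that $\Delta(\zo)=\C x$, the space $\N(\zo)$ projects onto each $Z_j$, and
\begin{equation}\label{blockest}
K_p(x)\ge a_p\quad(p\in P),\qquad K_k(x)\le2\sum_{p\in P}a_pb(k-p)\quad(k\in\Z^n).
\end{equation}
The same spaces, with smaller Hilbert norms, form a tuple $\zo'$ that satisfies \eqref{blockest} with $a'$ in place of $a$.
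\end{lemma}

\begin{proof}
For each map $\chi\colon P\to\{0,\dots,n\}$ let $F_\chi=\{t\in\C^{\chi(P)};\ \sum t_j=0\}$. For $j\in\chi(P)$, let $t_j^\chi$ be the orthogonal projection of the $j$-th unit vector onto $F_\chi$. For the other $j$ put $t_j^\chi=0$. In $\C^P\oplus\bigoplus_\chi F_\chi$ define
\[
z_j^\chi=(\mathbf 1_{\chi^{-1}(j)},t_j^\chi),\qquad Z_j=\operatorname{span}_\chi z_j^\chi,\qquad x=(\mathbf 1_P,0).
\]
Then $\sum_jz_j^\chi=x$ for every $\chi$, and the constant maps show that $x\in\Delta(\zo)$. Subtracting $x$ from one entry of $(z_i^\chi)_i$ gives a relation. So $\N(\zo)$ projects onto each $Z_j$.

The $F_\chi$-component of an element of $\Delta(\zo)$ lies in $\bigcap_j\C t_j^\chi$. This intersection is zero. Indeed, if $\chi$ is not onto, then some $t_j^\chi$ vanishes; if it is onto, then the $t_j^\chi$ are pairwise independent. Every nonzero $z_0^\chi$ other than $x$ has a nonzero $F_\chi$-component. Hence $\Delta(\zo)=\C x$.

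Put $\gamma=\min_{p,j}a_p'e^{-p_j}$ and
\[
\|(\xi,t)\|_{Z_j}^2=\sum_{p\in P}a_p^2e^{-2p_j}|\xi_p|^2+\gamma^2\|t\|_2^2.
\]
Since $a_p|\xi_p|\le e^{p_j}\|(\xi,t)\|_{Z_j}$, the first estimate in \eqref{blockest} holds. For the second, let $\chi(p)$ be an index $j$ that minimizes $k_j-p_j$, and use $x=\sum z_j^\chi$. Define $\zo'$ with $a'$ in place of $a$ and the same $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{hilbert}}]
Write $\Theta\setminus D=\bigcap_mO_m$, where $\Theta=O_1\supset O_2\supset\cdots$ are open. For each $m$ choose countably many cubes $\{\theta;\ |\theta-\vartheta|<r\}\subset O_m$, with $r\le1$, such that the concentric cubes of half the size cover $O_m$. Index all the triples $(m,\vartheta,r)$ so obtained by $i$.

For $i=(m,\vartheta,r)$ let $N=\lceil m/r\rceil$. Let $P_i$ consist of a point $v\in\Z^n$ and the $2n$ points obtained by changing one coordinate of $v$ by $\pm N$. Choose the points $v$ so that the sets $P_i$ are disjoint. Put $a_p'=e^{\ip\vartheta{p-v}}$ for $p\in P_i$. Let $a_p=a_p'$ for $p\ne v$, and let $a_v=e^{Nr}$. Define
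\[
M_i(\theta)=\max_{p\in P_i}a_pe^{-\ip\theta p},\qquad M_i'(\theta)=\max_{p\in P_i}a_p'e^{-\ip\theta p}.
\]
Then
\[
M_i(\theta)/M_i'(\theta)=\exp\big(N\max\{r-|\theta-\vartheta|,0\}\big).
\]
This ratio is $1$ outside the cube, at most $e^{m+1}$ inside it, and at least $e^{m/2}$ on the half cube. A point of $D$ belongs to only finitely many $O_m$. Consequently
\begin{equation}\label{ratio}
\sup_iM_i(\theta)/M_i'(\theta)<\infty\quad\Longleftrightarrow\quad\theta\in D.
\end{equation}

Apply Lemma \ref{block} to each $P_i$ to obtain $\zo^i$, $\zo'^i$ and $x_i$. Let $\zo$ and $\zo'$ be the $\ell^2$-sums of these tuples. Let $H$ be the $\ell^2$-sum of the spaces $\N(\zo^i)$, and let $\rho$ multiply the $i$-th summand by $\eta_i=\min_{p\in P_i}(1+|p|)^{-1}$. Its range is dense in both $\N(\zo)$ and $\N(\zo')$.

Let $\yo$ and $\yo'$ be the regularizations of $(\zo,\rho)$ and $(\zo',\rho)$. They are built from the same tuple $\xo$, and by Lemma \ref{reg}(a) they are regular tuples of separable Hilbert spaces. Let $T\colon\yo\to\yo'$ be the inclusion.

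Suppose that $(0,z)\in\yo_{\theta,q}$, with $z=(z^i)$. The $i$-th coordinate projection is a contraction of $\yo$ onto the regularization of $(\zo^i,\eta_iI)$. By Lemmas \ref{reg}(c) and \ref{closure}, $z^i$ lies in each of the finite-dimensional spaces $Z_j^i$. Thus $z^i=c_ix_i$. By \eqref{blockest}, Lemma \ref{reg}(c) and the choice of $\eta_i$,
\[
|c_i|a_p\le CK_p((0,z);\yo),\qquad p\in P_i.
\]
The sets $P_i$ are disjoint, so $\|\{c_iM_i(\theta)\}\|_{\ell^q}\le C\|(0,z)\|_{\yo_{\theta,q}}$.

Conversely, suppose that $\{c_iM_i(\theta)\}\in\ell^q$. Each $P_i$ has $2n+1$ points and $S$ is bounded on $\ell_\theta^q$. So the second estimate in \eqref{blockest} shows that $(0,\sum c_ix_i)\in\yo_{\theta,q}$, and it gives the reverse inequality. By \eqref{split},
\[
\yo_{\theta,q}\approx\xo_{\theta,q}\oplus\ell^q(M_i(\theta)),\qquad\text{and likewise}\qquad\yo'_{\theta,q}\approx\xo_{\theta,q}\oplus\ell^q(M_i'(\theta)).
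\]
In these coordinates $T$ is the formal identity. Hence \eqref{ratio} proves that (i) and (ii) are equivalent.

The vectors $(0,x_i)$ belong to $\Delta(\yo)$. Therefore the norms of $\yo_{\theta,q}$ and $\yo'_{\theta,q}$ are equivalent on $\Delta(\yo)$ exactly when $\theta\in D$. Moreover, $\Delta(\yo)$ is dense in $\Delta(\yo')$, since it contains all elements of $\Delta(\yo')$ supported on finitely many indices $i$. By Lemma \ref{dual}, (i) and (iii) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{any}}]
Fix $\vartheta\in\Theta$ and put $\psi(k)=e^{\ip\vartheta k}(1+|k|)^{-n-1}$. Let $L_j$ be the $\ell^1$-space on $\Z^n$ with weight $\psi(l)e^{-l_j}$. By \eqref{basic},
\begin{equation}\label{psi}
\max_je^{k_j-l_j}\psi(l)=\psi(l)/b(l-k)\ge C_\vartheta^{-1}\psi(k).
\end{equation}
Taking $k=0$ shows that $\bigcap_jL_j$ embeds continuously in $\ell^1$. Hence
\[
\N=\Big\{(a,\dots,a);\ a\in\bigcap_jL_j,\ \sum_la_l=0\Big\}
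\]
is closed in $\bigoplus_jL_j$. Each $L_j$ embeds in the quotient by $\N$. The images, with the norms of the $L_j$, form a tuple $\zo^\vartheta$ whose space of relations is $\N$. The weight of each $L_j$ has infimum zero, so $\N$ projects densely to each $L_j$.

The class $x_\vartheta$ of $(e_k,\dots,e_k)$ does not depend on $k$. Thus $K_k(x_\vartheta)\le(n+1)\psi(k)$. For fixed $k$, let $j(l)$ attain the maximum in \eqref{psi}. The functional $(a^0,\dots,a^n)\mapsto\sum_la_l^{j(l)}$ vanishes on $\N$, equals $1$ at $x_\vartheta$, and is bounded by $C_\vartheta\psi(k)^{-1}K_k$. Therefore
\begin{equation}\label{xtheta}
C_\vartheta^{-1}\psi(k)\le K_k(x_\vartheta)\le(n+1)\psi(k).
\end{equation}

Suppose that $z$, the class of $(a^0,\dots,a^n)$, lies in the closure of every $Z_j^\vartheta$. The functional $a_l^i-a_l^{i'}$ is continuous on $\Sigma(\zo^\vartheta)$ and vanishes on $Z_j^\vartheta$ for $j\notin\{i,i'\}$. Such a $j$ exists because $n\ge2$. Hence all the $a^i$ are equal, and $z\in\C x_\vartheta$.

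Let $\zo$ be the $\ell^1$-sum of the tuples $\zo^\vartheta$, $\vartheta\in D$. Let $\yo$ be its regularization with $H=\N(\zo)$ and $\rho=I$. It is regular by Lemma \ref{reg}(a).

If $(0,z)\in\yo_{\theta,q}$, then Lemma \ref{reg}(c) gives $K_k(z^\vartheta)\le C(1+|k|)e^{\ip\theta k}$ for each component $z^\vartheta$. By Lemma \ref{closure}, $z^\vartheta$ is a multiple of $x_\vartheta$, and by \eqref{xtheta} it vanishes unless $\vartheta=\theta$. Conversely, \eqref{xtheta} shows that $(0,x_\theta)\in\yo_{\theta,q}$ for $\theta\in D$. By \eqref{split},
\[
\yo_{\theta,q}=\begin{cases}\iota\xo_{\theta,q}\oplus\C\,(0,x_\theta),&\theta\in D,\\ \iota\xo_{\theta,q},&\theta\notin D.\end{cases}
\]

The space $\Sigma(\zo)$ is the $\ell^1$-sum of the spaces $\Sigma(\zo^\vartheta)$. So there is $f\in\Sigma(\zo)^*$ with $f(x_\vartheta)\ne0$ for every $\vartheta\in D$. Put $W_j=X_j\oplus\C$, $T(d,z)=(d,f(z))$ and $w=(0,1)$. If $\theta\notin D$, then $w$ is not in the range of $T_\theta$. If $\theta\in D$, then $T_\theta$ is bijective and $T_\theta^{-1}w=(0,x_\theta)/f(x_\theta)$. These vectors are linearly independent.
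\end{proof}

For couples, the spectrum is upper semicontinuous in $\theta$. Our last result shows how far this is from being true for triples; for instance, $D$ may be the set of rational points.

\begin{corollary}
For every $F_\sigma$ set $D\subset\Theta$ there are a regular tuple $\vec W$ of separable Hilbert spaces and an operator $U\colon\vec W\to\vec W$ such that $\sigma(U,\vec W_{\theta,2})$ is the unit circle for $\theta\in D$ and the closed unit disc for $\theta\notin D$.
\end{corollary}

\begin{proof}
Take $T\colon\yo\to\yo'$ from the proof of Theorem \ref{hilbert}. Let $\vec W$ be the $\ell^2$-sum over $m\in\Z$ of copies of $\yo$ for $m<0$ and of $\yo'$ for $m\ge0$. Define the contraction $U$ by $(Uv)_m=v_{m-1}$ for $m\ne0$ and $(Uv)_0=Tv_{-1}$. The functional $K_k$ is equivalent to its quadratic version, whose square is additive on $\ell^2$-sums. So $\vec W_{\theta,2}$ is the $\ell^2$-sum of the corresponding $K$-spaces.

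If $\theta\in D$, then $U$ is similar to a bilateral shift, and its spectrum is the unit circle. If $\theta\notin D$, then $T$ is not bounded below on $\yo_{\theta,2}$. For $|\lambda|<1$ put $v_m=\lambda^{-m-1}y$ when $m<0$, and $v_m=0$ otherwise. The only nonzero entry of $(U-\lambda I)v$ is $Ty$. Hence $\lambda$ belongs to the spectrum.
\end{proof}

\end{document}
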